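\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newcommand{\Hs}{\mathfrak{H}_s}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ot}{\otimes}
\newenvironment{pf}{\noindent\textbf{Proof}: }{\hfill$\Box$\par\medskip}

\title{The standard decoherence functional in infinite dimensions:\\
an elementary proof of the non-extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the history formulation of quantum mechanics a state determines a decoherence functional on the homogeneous histories, that is, on the product projections of a tensor power of the single time Hilbert space. Rudolph and Wright showed that in infinite dimensions this functional has no finitely valued extension to all projections which is bounded or completely additive. Their argument rests on a Gleason type theorem and on an automatic boundedness theorem.

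We give a proof which needs neither. Finite additivity, applied in a space of dimension four, already fixes the value of every extension on a singlet projection, and the theorem follows by adding orthogonal singlets. We also give short proofs of the accompanying representations by an unbounded quadratic form and by a bounded operator, and show that extensions do exist if only finite additivity is required.
\end{abstract}

\section{Introduction}

This paper concerns an extension problem in the histories approach to quantum mechanics. That approach goes back to Griffiths \cite{G} and was developed by Omn\`es \cite{O} and by Gell-Mann and Hartle \cite{GH}. Isham \cite{I} gave it the algebraic form used here. A time sequence of events, or \emph{homogeneous history}, becomes a product projection on a tensor power of the single time Hilbert space, and every other projection on that space is admitted as a history too. Quantum mechanics prescribes the decoherence functional $d_\rho$ of a state $\rho$ only on homogeneous histories, so one has to ask whether it extends additively to the rest.

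In finite dimensions it does, as Isham, Linden and Schreckenberg (ILS) showed in \cite{ILS}. The main result of Rudolph and Wright \cite[Section V.1]{RW} is that in infinite dimensions no finitely valued extension is bounded or completely additive. Their proof has three steps. First, the ILS series for $d_\rho$ diverges at the projection onto the symmetric tensors. Second, since the series is only one candidate for an extension, one must know that an arbitrary bounded extension is linear. This step, implicit in \cite{RW}, is the Gleason type theorem of Wright \cite{W95}. Third, a completely additive extension is bounded, by another theorem of Wright \cite{W98}. Rudolph \cite{R1,R2} later gave a variant of the first step, in which the series is evaluated on an orthogonal sequence of rank one projections onto symmetrized vectors. His is the earlier argument closest to ours. It also concerns the series, and does not by itself exclude other extensions.

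In the present work all three steps are replaced by one observation: on a rank one projection onto an antisymmetrized product vector, the value of \emph{every} extension is forced by finite additivity. We fix notation in Section II and prove the observation in Section III. The theorem is deduced in Section IV.1, for every state, every order $n\geq2$ and every infinite dimensional Hilbert space. The whole proof consists of Lemma \ref{singlet}, Equation (\ref{value}) and the few lines under Theorem \ref{main}.

Sections IV.2 and IV.3 recover the other results of \cite{RW} on $d_\rho$, namely the unbounded quadratic form, the ILS type representation and the divergence of the series. The abstract history theories of \cite[Sections III and IV]{RW} are a separate subject, which we neither use nor discuss. One qualification is needed. The introduction of \cite{RW} asserts non-existence for all finitely valued decoherence functionals, bounded or not, without mentioning complete additivity. Taken literally this is more than is proved there, and Proposition \ref{hamel} shows that it is false.

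\section{Decoherence functionals}

\subsection{Homogeneous histories}

Hilbert spaces are complex, and inner products are linear in the first variable. We write $\mathcal{B}(\cdot)$ for the bounded operators on a space and $\mathcal{P}(\cdot)$ for its projections. The projection onto a subspace $E$ is $p_E$, and the projection onto the line through a vector $a$ is $p_a$.

Let $\Hs$ be the single time Hilbert space, let $\rho$ be a positive operator of trace one on $\Hs$, and let $\HH=\Hs^{\ot n}$. A \emph{homogeneous history of order} $n$ is a projection $h=h_1\ot\cdots\ot h_n$ with $h_i\in\mathcal{P}(\Hs)$. As in \cite{RW} we use the Heisenberg picture, so that the standard decoherence functional is
\begin{equation}\label{drho}
d_\rho(h,k)=\tr(h_n\cdots h_1\,\rho\,k_1\cdots k_n).
\end{equation}
For $n\geq2$ and $P\in\mathcal{P}(\Hs\ot\Hs)$ we put $\hat P=P\ot1\ot\cdots\ot1\in\mathcal{P}(\HH)$.

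\subsection{Extensions to all histories}

A complex valued function $\mu$ on projections is \emph{ortho-additive} if $\mu(p+q)=\mu(p)+\mu(q)$ whenever $pq=0$.

\medskip\noindent\textbf{Definition} \emph{An \textbf{extension} of $d_\rho$ is a function $d:\mathcal{P}(\HH)\times\mathcal{P}(\HH)\to\mathbb{C}$ which is ortho-additive in its first variable and is given by (\ref{drho}) on homogeneous histories. It is \textbf{countably additive} if $d(\sum_jp_j,q)=\sum_jd(p_j,q)$ for all $q$ and all sequences $(p_j)$ of pairwise orthogonal projections, and \textbf{completely additive} if this holds for arbitrary orthogonal families.}

\medskip
A finitely valued \emph{decoherence functional} in the sense of \cite{RW} is ortho-additive and also satisfies $d(p,q)=\overline{d(q,p)}$, $d(p,p)\geq0$ and $d(1,1)=1$. The main theorem does not need these further conditions.

\section{The two dimensional case: the value on a singlet}

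Let $E$ be a Hilbert space of dimension two. The antisymmetric tensors in $E\ot E$ form a line. We call the projection $s_E$ onto this line the \emph{singlet} of $E$.

\begin{lem}\label{singlet}
Let $\mu:\mathcal{P}(E\ot E)\to\mathbb{C}$ be ortho-additive, and suppose that $\mu(p_a\ot p_b)=0$ for every orthonormal basis $a,b$ of $E$. Then $\mu(s_E)=-\frac12\mu(1)$.
\end{lem}

\begin{pf}
Let $a,b$ be an orthonormal basis of $E$. The span of $a\ot b$ and $b\ot a$ also has the orthogonal basis $a\ot b\mp b\ot a$. So if $t$ is the projection onto $a\ot b+b\ot a$, then
\[
\mu(s_E)+\mu(t)=\mu(p_a\ot p_b)+\mu(p_b\ot p_a)=0.
\]
Fix an orthonormal basis $x,y$, and apply this to the three bases $\{x,y\}$, $\{(x\pm y)/\sqrt2\}$ and $\{(x\pm iy)/\sqrt2\}$. The resulting $t_1,t_2,t_3$ project onto
\[
x\ot y+y\ot x,\qquad x\ot x-y\ot y,\qquad x\ot x+y\ot y.
\]
Together with $x\ot y-y\ot x$, these vectors form an orthogonal basis of $E\ot E$. Hence
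\[
\mu(1)=\mu(s_E)+\mu(t_1)+\mu(t_2)+\mu(t_3)=-2\mu(s_E).
\]
\end{pf}

\noindent\emph{Remark}: The configuration is a familiar one. The four vectors are the Bell basis, which diagonalizes the three commuting products $\sigma_k\ot\sigma_k$ of Pauli matrices used in the no-hidden-variables arguments of Peres \cite{P} and Mermin \cite{M}. For \emph{linear} $\mu$ the conclusion follows from Dirac's expression for the exchange operator in terms of these products, and $-\frac12$ is known as the negative eigenvalue of the two-time pseudo-density matrix of a qubit \cite{FJV}. What matters here is that neither linearity nor boundedness is required.

\section{The standard decoherence functional in infinite dimensions}

\subsection{Non-existence of bounded or countably additive extensions}

Let $n\geq2$, let $d$ be any extension of $d_\rho$, and let $E\subset\Hs$ have dimension two. We regard projections on $E\ot E$ as projections on $\Hs\ot\Hs$ and put $\mu(P)=d(\hat P,1)$. By (\ref{drho}), $\mu(p_a\ot p_b)=\tr(p_bp_a\rho)=0$ when $a\perp b$, and $\mu(p_E\ot p_E)=\tr(p_E\rho)$. Lemma \ref{singlet} gives
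\begin{equation}\label{value}
d(\hat s_E,1)=-\tfrac12\,\tr(p_E\rho).
\end{equation}

\begin{theo}[Rudolph and Wright]\label{main}
Let $\Hs$ be infinite dimensional, let $n\geq2$ and let $\rho$ be any state. Then no extension of $d_\rho$ is bounded, and none is countably additive. In particular, none is completely additive.
\end{theo}

\begin{pf}
Choose an orthonormal sequence $e_0,e_1,e_2,\ldots$ with $c=\langle\rho e_0,e_0\rangle>0$. For $j\geq1$ let $s_j$ be the singlet of the plane $E_j$ spanned by $e_0$ and $e_j$. The vectors $e_0\ot e_j-e_j\ot e_0$ are pairwise orthogonal, and so are the $\hat s_j$. By (\ref{value}), every extension satisfies
\[
d(\hat s_j,1)\leq-c/2\qquad\mbox{for all }j\geq1.
\]
Thus $d(\hat s_1+\cdots+\hat s_N,1)\leq-Nc/2$, and $d$ is unbounded. Moreover $\sum_jd(\hat s_j,1)$ diverges, so it cannot equal the complex number $d(\sum_j\hat s_j,1)$.
\end{pf}

The lemma also shows that the diagonal values, which are the candidates for probabilities, grow without bound.

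\begin{co}\label{diag}
Let $n\geq2$ and let $d$ be a finitely valued decoherence functional extending $d_\rho$. Let $V\subset\Hs$ have finite dimension $N$, and let $A$ be the projection onto the antisymmetric tensors in $V\ot V$. Then $d(\hat A,\hat A)=\frac14(N-1)^2\,\tr(p_V\rho)$.
\end{co}

\begin{pf}
For homogeneous $k$, Lemma \ref{singlet} gives $d(\hat s_E,k)=-\frac12\tr(p_E\rho k_1\cdots k_n)$. This vanishes when $k_1k_2=0$. So the lemma applies again in the second variable, and $d(\hat s_E,\hat s_F)=\frac14\tr(p_E\rho\,p_F)$ for all planes $E,F$. Now let $E$ and $F$ run through the coordinate planes of an orthonormal basis of $V$. The $s_E$ are pairwise orthogonal with sum $A$, and $\sum_Ep_E=(N-1)p_V$.
\end{pf}

\subsection{Representation by an unbounded quadratic form}

Let $\mathcal{A}$ be the $n$-fold algebraic tensor power of $\mathcal{B}(\Hs)$, identified as usual with the span of the operators $x_1\ot\cdots\ot x_n$ in $\mathcal{B}(\HH)$. Let $\mathcal{A}_0$ be the span of those with all $x_i$ compact. Following \cite{RW}, let $\Pi:\mathcal{A}\to\mathcal{B}(\Hs)$ be the linear map with $\Pi(x_1\ot\cdots\ot x_n)=x_n\cdots x_1$. In place of the quotient construction used there, we take the usual realization of a state by Hilbert--Schmidt operators, with inner product $\langle X,Y\rangle=\tr(XY^*)$. Put
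\[
R_\rho(z)=\Pi(z)\rho^{1/2},\qquad
D_\rho(z,w)=\langle R_\rho(z),R_\rho(w)\rangle=\tr\big(\Pi(z)\rho\,\Pi(w)^*\big),
\]
and let $\mathsf{H}$ be the Hilbert--Schmidt closure of the range of $R_\rho$. The next theorem covers \cite[V.2--V.6]{RW}.

\begin{theo}\label{form}
The positive sesquilinear form $D_\rho$ agrees with $d_\rho$ on homogeneous histories. It is the only sesquilinear form on $\mathcal{A}$ which does so and is norm continuous in each of the $2n$ factors of a pair of simple tensors. If $\Hs$ is infinite dimensional and $n\geq2$, then $D_\rho$, $R_\rho$ and $\Pi$ are unbounded on $\mathcal{A}_0$, and hence on $\mathcal{A}$, for every $C^*$-norm.
\end{theo}

\begin{pf}
The first assertion is (\ref{drho}). Uniqueness holds, as in \cite{RW}, because the projections span a norm dense subspace of $\mathcal{B}(\Hs)$.

For unboundedness keep the notation of Theorem \ref{main}, and let $f$ project onto the span of $e_0,\ldots,e_N$. For $j\leq N$ the function $P\mapsto D_\rho(P\ot f^{\ot(n-2)},1)$ on $\mathcal{P}(E_j\ot E_j)$ satisfies the hypotheses of Lemma \ref{singlet}, and its value at $p_{E_j}\ot p_{E_j}$ is $\tr(p_{E_j}\rho)\geq c$. Let $z_N=(s_1+\cdots+s_N)\ot f^{\ot(n-2)}\in\mathcal{A}_0$. Since $\|R_\rho(1)\|=1$,
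\[
\|\Pi(z_N)\|\geq\|R_\rho(z_N)\|=D_\rho(z_N,z_N)^{1/2}\geq|D_\rho(z_N,1)|\geq Nc/2.
\]
But $z_N$ is a projection, so each of its $C^*$-norms is at most one.
\end{pf}

\noindent\emph{Remark}: In \cite{RW} unboundedness is deduced from a further result of Wright, together with nuclearity. For $n=2$ see also \cite[Appendix B]{R1}.

\medskip
The map $R_\rho$ also shows that Theorem \ref{main} cannot be strengthened to exclude all extensions.

\begin{prop}\label{hamel}
For every $\Hs$, $n$ and $\rho$ there is a finitely valued decoherence functional on $\mathcal{P}(\HH)$ which extends $d_\rho$.
\end{prop}

\begin{pf}
Using a Hamel basis, extend $R_\rho$ to a linear map $R:\mathcal{B}(\HH)\to\mathsf{H}$. Then $d(p,q)=\langle R(p),R(q)\rangle$ is Hermitian, ortho-additive and non-negative on the diagonal. It agrees with $d_\rho$ on homogeneous histories, and in particular $d(1,1)=1$.
\end{pf}

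\subsection{The ILS type representation and its series}

In \cite{RW} the representing operator is extracted from a series. It can instead be written down directly by the device of \cite[Section 2]{ILS}, which expresses the trace of a product through a permutation of tensor factors. For $\xi=x_1\ot\cdots\ot x_n\ot y_1\ot\cdots\ot y_n$, with $x_i,y_i\in\Hs$, put
\[
\mathfrak{M}_\rho\,\xi=(\rho y_1\ot x_1\ot\cdots\ot x_{n-1})\ot(y_2\ot\cdots\ot y_n\ot x_n).
\]
This is a permutation of the factors followed by $\rho\ot1\ot\cdots\ot1$, so it defines an operator of norm $\|\rho\|$ on $\HH\ot\HH$. The next theorem is \cite[V.7 and V.8]{RW}.

\begin{theo}\label{ils}
$\mathfrak{M}_\rho$ is the unique bounded operator on $\HH\ot\HH$ such that
\begin{equation}\label{trace}
d_\rho(h,k)=\tr\big((h\ot k)\mathfrak{M}_\rho\big)
\end{equation}
whenever all $h_i$ and $k_i$ have finite rank. If the $h_i$ and $k_i$ are arbitrary projections, each written as an orthogonal sum of finite rank projections, then $d_\rho(h,k)$ is the corresponding iterated sum of the traces (\ref{trace}).
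\end{theo}

\begin{pf}
By additivity it suffices to check (\ref{trace}) for $h_i=p_{x_i}$ and $k_i=p_{y_i}$, where $x_i,y_i$ are unit vectors. The right side is then $\langle\mathfrak{M}_\rho\xi,\xi\rangle$, and both sides equal
\begin{equation}\label{cycle}
\langle\rho y_1,x_1\rangle\langle x_1,x_2\rangle\cdots\langle x_{n-1},x_n\rangle
\langle x_n,y_n\rangle\langle y_n,y_{n-1}\rangle\cdots\langle y_2,y_1\rangle.
\end{equation}
The difference $L$ of two solutions has $\langle L\xi,\xi\rangle=0$ for all product vectors $\xi$. Polarizing in one factor at a time gives $\langle L\xi,\eta\rangle=0$ for all product vectors $\xi,\eta$, so $L=0$. Finally, as a function of any one of its $2n$ projections, (\ref{drho}) has the form $p\mapsto\tr(pT)$ with $T$ of trace class, and is therefore completely additive.
\end{pf}

For separable $\Hs$, the ILS series of \cite{RW} is the formal trace
\begin{equation}\label{series}
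\sum_\xi\big\langle(p\ot q)\mathfrak{M}_\rho\xi,\xi\big\rangle,
\end{equation}
in which each factor of $\xi$ runs through its own orthonormal basis of $\Hs$, that of $y_1$ being an eigenbasis of $\rho$. We have had no need of this series. For completeness we include its divergence \cite[V.1]{RW}. The example is that of Rudolph and Wright, worked out for all states and bases.

\begin{prop}
Let $\Hs$ be separable and infinite dimensional, let $n\geq2$, and let $Q$ project onto the symmetric tensors in $\Hs\ot\Hs$. For every $\rho$ and every choice of bases, the terms of (\ref{series}) at $(p,q)=(\hat Q,1)$ do not tend to zero. If all the bases coincide, the sum is $+\infty$ in any order.
\end{prop}

\begin{pf}
We have $Q=\frac12(1+U)$, where $U$ exchanges the two factors. So the term indexed by $\xi$ is
\[
\tfrac12\big(\langle\rho y_1,x_1\rangle\langle x_1,x_2\rangle+\langle\rho y_1,x_2\rangle\big)\gamma,
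\]
where $\gamma$ is the product (\ref{cycle}) without its first two factors. By Parseval's identity, summing $\langle\rho y_1,x_2\rangle\gamma$ successively over $x_2,\ldots,x_n,y_n,\ldots,y_1$ gives $\tr\rho=1$. Hence we may fix these vectors so that $\langle\rho y_1,x_2\rangle\gamma\neq0$. As $x_1$ runs through its basis, the terms tend to half of this number. If the bases coincide, all terms are non-negative.
\end{pf}

\subsection{Discussion}

The proof of Theorem \ref{main} uses little of quantum mechanics. An event followed by an orthogonal event has weight $d(\cdot,1)$ equal to zero, and an event followed by itself has its usual probability as its weight. These two facts force a negative weight on the singlet of any plane with positive probability. Infinite dimension enters only because infinitely many planes through one line can have pairwise orthogonal singlets.

Rudolph and Wright raise the possibility that $d_\rho$ behaves better on a smaller space of histories. The proof limits what such a space can be. In Lemma \ref{singlet} the projections $s_E+t_k$ commute, each is a sum of two orthogonal product projections, and $s_E=(s_E+t_1)(s_E+t_2)$. Suppose a set of projections contains the homogeneous histories and is closed under complements and under products of commuting elements. It then contains every projection used to derive (\ref{value}), as well as the finite sums of the $\hat s_j$, so it carries no bounded extension of $d_\rho$. If it is also closed under countable orthogonal sums, it carries no finitely valued countably additive extension either.

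\end{document}
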